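# On $L^p$ norms of maximal operators for high-dimensional convex bodies

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the high-dimensional limit of the $L^p$ norm of the centered Hardy–Littlewood maximal operator of a symmetric convex body. For unit balls of $n$-dimensional subspaces of $L^1$, the norm tends to Doob's constant $p'=p/(p-1)$ for every $1<p<\infty$, uniformly in the subspace. For $\ell^q$-sums this has an exact converse: the norms for $\ell_q^n(Y)$ tend to $p'$ if and only if $q\le2$ and $Y$ embeds isometrically in $L^q$. In particular, the limit for $\ell^q$ balls is $p'$ precisely when $q\le2$. The limit is also $p'$ for all orthogonally invariant matrix norms. The upper bounds come from approximation by mixtures of Gaussians, and the obstruction is a negative value of a Fourier transform.

## 1. Introduction

The theory of maximal functions in high dimensions has mostly asked whether their norms stay bounded. It has recently become possible to ask what those norms converge to.

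For a probability measure $\mu$ on $\mathbb R^n$, put
$$A_t^\mu f(x)=\int f(x-ty)\,d\mu(y),\qquad M_\mu f=\sup_{t>0}|A^\mu_tf|,$$
and let $N_p(\mu)$ be the norm of $M_\mu$ on $L^p(\mathbb R^n)$. For a symmetric convex body $K$, let $\sigma_K$ be the uniform probability measure on $K$. Then $N_p(K):=N_p(\sigma_K)$ is the norm of the centered Hardy–Littlewood maximal operator of $K$.

Ciccone, Hormozi, Madrid, Niksiński and Wróbel [7] proved that, for Euclidean balls, $N_p$ equals $p'$ in dimension one, exceeds $p'$ in every higher dimension, and tends to $p'$. Their limit comes from the heat semigroup. For a general body there is no such semigroup, and we ask which bodies have the same limit.

**Theorem 1.1.** *Let $K$ be the unit ball of an $n$-dimensional normed space that embeds isometrically in $L^1$. For every $1<p<\infty$,*
$$p'\le N_p(K)\le\min\{p'+C_pn^{-c_p},\ C(p')^2\},$$
*where $C_p,c_p>0$ depend only on $p$, and $C$ is absolute.*

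These bodies are the polars of zonoids. They include the unit balls of all finite-dimensional subspaces of $L^q$ for $1\le q\le2$. For $\ell^q$-sums we obtain a complete classification.

**Theorem 1.2.** *Let $Y\ne\{0\}$ be a finite-dimensional real normed space, let $1\le q\le\infty$, and let $K_n$ be the unit ball of $\ell_q^n(Y)$. The following are equivalent.*

(a) *$\liminf_{n}N_p(K_n)=p'$ for some $1<p<\infty$.*

(b) *$\lim_{n}N_p(K_n)=p'$ for every $1<p<\infty$.*

(c) *$q\le2$ and $Y$ embeds isometrically in $L^q$.*

**Corollary 1.3.** *Let $B_q^n$ be the unit ball of $\ell_q^n$, and let $1<p<\infty$. Then*
$$\lim_{n\to\infty}N_p(B_q^n)=p'\quad(1\le q\le2),\qquad \liminf_{n\to\infty}N_p(B_q^n)>p'\quad(2<q\le\infty).$$

Thus the norms of maximal operators detect isometric embeddability in $L^q$. For example, the limit for $\ell_1^n(Y)$ is $p'$ for every normed plane $Y$, but not for $Y=\ell_\infty^3$. The limit for $\ell_2^n(Y)$ is $p'$ only when $Y$ is Euclidean.

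The asymptotic upper bounds follow from one criterion. A *Gaussian mixture* is an average of centered Gaussian measures with arbitrary covariance matrices. For an even log-concave probability density $\mu$, define
$$\Delta(\mu)=\inf_\nu\|\widehat\mu-\widehat\nu\|_\infty,$$
where $\nu$ ranges over Gaussian mixtures with the same covariance matrix as $\mu$.

**Theorem 1.4.** *Let $\mu$ be an even log-concave probability density on $\mathbb R^n$. If $1<s<\infty$, $0<\vartheta\le1$ and $1/p=(1-\vartheta)/s+\vartheta/2$, then*
$$p'\le N_p(\mu)\le p'+CN_s(\mu)\,\Delta(\mu)^{\vartheta/3}.$$

**Corollary 1.5.** *Let $K$ be a symmetric convex body in the space of real $N\times m$ matrices, invariant under left multiplication by $O(N)$. For every $1<p<\infty$,*
$$p'\le N_p(K)\le p'+C_pN^{-c_p}.$$

This covers the Schatten $q$-balls for all $1\le q\le\infty$, so there is no transition at $q=2$ for matrices. The value $p'$ is also typical in the following sense.

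**Corollary 1.6.** *For every $1<p<\infty$ and $\varepsilon>0$ there is $\eta>0$ with the following property. If $\mu$ is an isotropic even log-concave probability density on $\mathbb R^n$ and $1\le k\le\eta n$, then its marginal $\mu_E$ on a uniformly random $k$-dimensional subspace satisfies $p'\le N_p(\mu_E)\le p'+\varepsilon$ with probability at least $1-e^{-\eta n}$.*

The lower bounds are contained in the next proposition, proved in Appendix A.

**Proposition 1.7.** *Let $\mu$ be an even, absolutely continuous probability measure, and let $1<p<\infty$. Then $N_p(\mu)\ge p'$. If $\widehat\mu$ takes a negative value, then*
$$\liminf_{n\to\infty}N_p(\mu^{\otimes n})>p'.$$

We do not determine the value of the limit for $q>2$, or the exact norm for any convex body in a fixed dimension $n\ge2$.

### 1.1. Historical background

Stein proved dimension-free $L^p$ bounds for Euclidean balls; see [19]. Bourgain [1, 2] and Carbery [6] treated all symmetric convex bodies for $p>3/2$. The range $p>1$ was reached by Müller [15] for $B_q^n$ with $q<\infty$, by Bourgain [3] for cubes, and by Mirek, Niksiński, Szarek and Wróbel [14] for unconditional bodies.

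A recent preprint of Wang [20, Theorem A] gives
$$\sup_n\ \sup_{K\subset\mathbb R^n}N_s(K)<\infty\qquad(1<s<\infty)\tag{1.1}$$
for all symmetric convex bodies, with a constant of size $\exp(Cs')$. We use (1.1) only for Corollaries 1.5 and 1.6, and for $p>3/2$ its classical range suffices. Theorems 1.1, 1.2 and 1.4 do not depend on it.

High-dimensional limits of the norms were studied by Ciccone and Wróbel [8], who reduced the Euclidean limit to the Gaussian one. Its value was then found in [7]. The test function in our Appendix A is the stopped martingale from the appendix of [7]. We replace the lattice packing used there with a tensor power of a single negative Fourier mode.

The relation between positive definite functions and isometric embeddings goes back to Schoenberg [17] and to Bretagnolle, Dacunha-Castelle and Krivine [4]. Gaussian mixtures are an established tool for studying $B_q^n$ with $q\le2$; see Eskenazis, Nayar and Tkocz [9]. Recovering a sharp radial cutoff from Gaussians at complex times is familiar from the circle method, as in [11].

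## 2. Preliminaries

The letter $C$ denotes an absolute constant that may change from line to line. We write $\widehat\mu(\xi)=\int e^{-i\langle x,\xi\rangle}d\mu(x)$. Maximal inequalities are understood first for $f\in C_c^\infty$. Both $N_p$ and $\Delta$ are invariant under invertible linear maps.

By Minkowski's inequality,
$$N_p\Big(\int\mu_\omega\,d\mathbb P(\omega)\Big)\le\sup_\omega N_p(\mu_\omega).\tag{2.1}$$

### 2.1. Maximal inequalities for the heat semigroup

Let $H_z$ be the operator with multiplier $e^{-z|\xi|^2/2}$, where $\operatorname{Re}z>0$. The theorem of Rota and Stein [16], [18, Chapter IV] gives, in every dimension,
$$\Big\|\sup_{t>0}|H_tf|\Big\|_p\le p'\|f\|_p.\tag{2.2}$$
Hence, by (2.1), every mixture $\nu$ of nondegenerate centered Gaussians satisfies
$$N_p(\nu)\le p'.\tag{2.3}$$

The next lemma is due to Bourgain [1].

**Lemma 2.1.** *Let $m$ be bounded, continuous, and continuously differentiable along rays. Let $\alpha_j$ and $\beta_j$ be the suprema of $|m|$ and $|\xi\cdot\nabla m|$ on $2^{j-1}\le|\xi|\le2^{j+1}$. Then*
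$$\Big\|\sup_{t>0}|m(tD)f|\Big\|_2\le C\sum_{j\in\mathbb Z}\alpha_j^{1/2}(\alpha_j+\beta_j)^{1/2}\|f\|_2.$$

*Proof.* Write $m=\sum m_j$ using a smooth radial dyadic partition of unity, and put $u_t=m_j(tD)f$. Then
$$\sup_t|u_t|^2\le2\int_0^\infty|u_t|\,|t\partial_tu_t|\,\frac{dt}t.$$
By Cauchy–Schwarz and Plancherel, the integral of the right side over $\mathbb R^n$ is at most $C\alpha_j(\alpha_j+\beta_j)\|f\|_2^2$. Take square roots and sum over $j$. ∎

We also need the standard extension of (2.2) to complex times, with its dependence on $p$.

**Lemma 2.2.** *If $1<p\le2$ and $|\varphi|\le\pi/(4p')$, then*
$$\Big\|\sup_{t>0}|H_{te^{i\varphi}}f|\Big\|_p\le Cp'\|f\|_p.$$

*Proof.* By conjugation, assume $\varphi\ge0$. Apply Lemma 2.1 to
$$m(\xi)=\exp(-e^{i\pi/4}|\xi|^2/2)-\exp(-|\xi|^2/2).$$
Together with (2.2), this bounds $\sup_t|H_{te^{i\pi/4}}f|$ in $L^2$ by $C\|f\|_2$.

Fix a measurable function $t(x)>0$ with finitely many values, and consider the analytic family
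$$T_\zeta f(x)=H_{t(x)e^{i\pi\zeta/4}}f(x),\qquad0\le\operatorname{Re}\zeta\le1.$$
It is uniformly bounded on $L^2$ throughout the strip. On $\operatorname{Re}\zeta=0$ the times are real, so its $L^r$ norm is at most $r'$. On $\operatorname{Re}\zeta=1$ its $L^2$ norm is at most $C$.

Put $\vartheta=4\varphi/\pi\le1/p'$, and define $r$ by $1/p'=(1-\vartheta)/r'+\vartheta/2$. Then $2\le r'\le2p'$. Stein's interpolation theorem gives $\|T_\vartheta\|_{p\to p}\le Cp'$, independently of the function $t(x)$. ∎

### 2.2. Embeddings and Gaussian mixtures

We use three classical facts about finite-dimensional real normed spaces; see [4] and [10, Chapter 6].

- A space embeds isometrically in $L^1$ if and only if $\|x\|=\int_{S^{n-1}}|\langle x,\theta\rangle|\,d\omega(\theta)$ for a finite positive measure $\omega$.
- For $1\le q\le2$, a space embeds isometrically in $L^q$ if and only if $e^{-\|x\|^q}$ is positive definite.
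- For $1\le q\le2$, every subspace of $L^q$ embeds isometrically in $L^1$.

**Lemma 2.3.** *Let $K$ be as in Theorem 1.1, with norm $\|\cdot\|$. The probability density $e^{-\|x\|}/(n!|K|)$ is a mixture of nondegenerate centered Gaussians.*

*Proof.* Approximate $\omega$ weakly by finitely supported measures $\omega_k=\sum_iw_i\delta_{\theta_i}$. Let $S_i$ be independent positive $1/2$-stable variables, normalized by $\mathbb Ee^{-S_it^2}=e^{-|t|}$. The matrices $Q_k=\sum_iS_iw_i^2\theta_i\theta_i^T$ satisfy
$$\mathbb Ee^{-\langle Q_kx,x\rangle}=\exp\Big(-\int|\langle x,\theta\rangle|\,d\omega_k\Big)\longrightarrow e^{-\|x\|}.$$

Taking $x$ on the coordinate axes, we see that the Laplace transforms of the diagonal entries converge to functions continuous at zero. Thus the positive semidefinite matrices $Q_k$ form a tight sequence. A subsequential limit $Q$ satisfies $\mathbb Ee^{-\langle Qx,x\rangle}=e^{-\|x\|}$.

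Integration in $x$ gives $\pi^{n/2}\mathbb E(\det Q)^{-1/2}=n!|K|<\infty$, so $Q$ is almost surely invertible. Reweight its law by $\pi^{n/2}(\det Q)^{-1/2}/(n!|K|)$, and take the Gaussian with covariance $(2Q)^{-1}$. ∎

### 2.3. Fourier transforms of log-concave densities

If $\mu$ is even, log-concave and has identity covariance, then, as in [1],
$$|\widehat\mu(\xi)|\le\frac2{|\xi|},\qquad|1-\widehat\mu(\xi)|\le\frac{|\xi|^2}2,\qquad|\xi\cdot\nabla\widehat\mu(\xi)|\le2.\tag{2.4}$$

The middle estimate uses only the covariance. For the others, note that the marginal in a unit direction $\theta$ is an even log-concave density of variance one, and is therefore bounded by one. It is a mixture of uniform distributions on intervals $[-a,a]$, with $\mathbb E(2a)^{-1}\le1$. Hence $\widehat\mu(t\theta)=\mathbb E[\sin(ta)/(ta)]$, which gives both estimates.

The last estimate in (2.4) is linearly invariant, so it holds for any covariance.

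## 3. Proof of Theorem 1.4

The lower bound is given by Proposition 1.7. For the upper bound, we may assume that $\mu$ has identity covariance. Fix $\Delta(\mu)<\varepsilon\le3$, and choose a Gaussian mixture $\nu$ with identity covariance and $\|\widehat\mu-\widehat\nu\|_\infty\le\varepsilon$.

Let $\nu_\varepsilon$ be the convolution of $\nu$ with the Gaussian of covariance $\varepsilon^2I$. This is a mixture of nondegenerate Gaussians, so (2.3) applies to it. Put
$$m(\xi)=\widehat\mu(\xi)-\widehat\nu(\xi)e^{-\varepsilon^2|\xi|^2/2},\qquad\mathcal Rf=\sup_{t>0}|m(tD)f|.$$
Since $M_\mu f\le M_{\nu_\varepsilon}f+\mathcal Rf$, we have
$$N_p(\mu)\le p'+\|\mathcal R\|_{p\to p}.\tag{3.1}$$

By (2.4) and the inequality $1-e^{-u^2/2}\le u$,
$$|m(\xi)|\le\varepsilon+|\widehat\mu(\xi)|\big(1-e^{-\varepsilon^2|\xi|^2/2}\big)\le3\varepsilon.$$
The covariance bounds give $|m(\xi)|\le C|\xi|^2$. The decay in (2.4) and the Gaussian factor give $|m(\xi)|\le C/(\varepsilon|\xi|)$. Finally, every centered Gaussian $\gamma$ satisfies $|\xi\cdot\nabla\widehat\gamma|\le\sup_{u\ge0}2ue^{-u}\le1$, so $|\xi\cdot\nabla m|\le3$.

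Lemma 2.1 now yields
$$\|\mathcal R\|_{2\to2}\le C\sum_{j\in\mathbb Z}\min\{\varepsilon,4^j,\varepsilon^{-1}2^{-j}\}^{1/2}\le C\varepsilon^{1/2}\log\frac6\varepsilon\le C\varepsilon^{1/3}.$$
On $L^s$ we have
$$\|\mathcal R\|_{s\to s}\le N_s(\mu)+s'\le2N_s(\mu).$$
Linearize the supremum and apply the Riesz–Thorin theorem. Since $N_s(\mu)\ge1$, this gives
$$\|\mathcal R\|_{p\to p}\le CN_s(\mu)\varepsilon^{\vartheta/3}.$$
Insert this bound in (3.1) and let $\varepsilon\downarrow\Delta(\mu)$. ∎

## 4. Applications to norms of maximal functions

### 4.1. Subspaces of $L^1$

*Proof of Theorem 1.1.* The lower bound is given by Proposition 1.7. We first prove that $N_p(K)\le C(p')^2$. It suffices to treat $1<p\le2$, since the remaining range follows by interpolation with $L^\infty$.

For $|\arg z|<\pi/4$, put
$$k_z(x)=\frac{z^ne^{-z\|x\|}}{n!|K|}.$$
By Lemma 2.3 and scaling, there is a random positive definite matrix $\Sigma$ such that
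$$\widehat{k_z}(\xi)=\mathbb E\exp\big(-z^{-2}\langle\Sigma\xi,\xi\rangle/2\big)\tag{4.1}$$
for $z>0$. Both sides are holomorphic in $|\arg z|<\pi/4$, so (4.1) holds in that sector.

Set $\theta=1/(3p')$. For $|u|\le\theta$, the argument of $(1+iu)^{-2}$ has absolute value at most $2\theta\le\pi/(4p')$. Apply Lemma 2.2 for each $\Sigma$, after a linear change of variables. Minkowski's inequality then gives
$$\Big\|\sup_{r>0}|k_{(1+iu)/r}*f|\Big\|_p\le Cp'\|f\|_p\qquad(|u|\le\theta).\tag{4.2}$$

We majorize the indicator of the ball using only these complex parameters. Let $\psi$ be a constant multiple of the convolution of $e^{-|v|}$ with the Fejér kernel whose spectrum is $[-1,1]$. Since $e^{-|v-v'|}\ge e^{-|v|}e^{-|v'|}$, the constant can be chosen so that $\psi(v)\ge e^{-|v|}$. By Fourier inversion,
$$\psi(\theta v)=\int_{-\theta}^{\theta}w(u)e^{-iuv}\,du,\qquad|w|\le C/\theta.$$

The function $e^{-v}\psi(\theta v)$ is nonnegative, and it is at least one for $v\le0$. Taking $v=\|x\|-n$ gives
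$$\frac{\mathbf 1_{nK}(x)}{|nK|}\le\frac{n!e^n}{n^n}\int_{-\theta}^{\theta}w(u)e^{iun}(1+iu)^{-n}k_{1+iu}(x)\,du.$$
Dilate this inequality, convolve with $f\ge0$, and use (4.2). Since $n!e^n/n^n\le e\sqrt n$, we obtain
$$N_p(K)\le C(p')^2\sqrt n\int_{-1}^1(1+u^2)^{-n/2}\,du\le C(p')^2.\tag{4.3}$$

It remains to estimate $\Delta(\sigma_K)$. The identity
$$e^{-\|x\|}=\int_0^\infty e^{-r}\mathbf 1_{rK}(x)\,dr$$
shows that $k_1$ is the density of $RU$, where $U$ is uniform on $K$ and $R$ is an independent Gamma variable of shape $n+1$. Put $R_0=R/\sqrt{(n+1)(n+2)}$. Then
$$\mathbb ER_0^2=1,\qquad\mathbb E|\log R_0|\le Cn^{-1/2}.$$
The law of $R_0U$ is therefore a Gaussian mixture with the same covariance as $U$. By the last estimate in (2.4),
$$\Delta(\sigma_K)\le\sup_\xi\mathbb E\,|\widehat{\sigma_K}(\xi)-\widehat{\sigma_K}(R_0\xi)|\le2\,\mathbb E|\log R_0|\le Cn^{-1/2}.$$

Apply Theorem 1.4, with $s=(p+1)/2$ if $p<2$ and $s=2p$ otherwise, and bound $N_s(K)$ by (4.3). ∎

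### 4.2. The classification of $\ell^q$-sums

*Proof of Theorem 1.2.* If (c) holds, then $\ell_q^n(Y)$ embeds isometrically in $L^q$, and hence in $L^1$. Theorem 1.1 gives (b), which implies (a).

Assume (a). Let $\mu$ be the probability measure on $Y$ with density proportional to $e^{-\|y\|^q}$. For $q=\infty$, let it be uniform on the unit ball. By the layer-cake formula, $\mu^{\otimes n}$ is an average of dilates of $\sigma_{K_n}$. Thus (2.1) gives
$$N_p(\mu^{\otimes n})\le N_p(K_n).$$
Proposition 1.7 now forces $\widehat\mu\ge0$.

A bounded integrable function with nonnegative Fourier transform has integrable Fourier transform. This follows by Gaussian regularization and monotone convergence. Consequently, the density of $\mu$ agrees almost everywhere with a continuous positive definite function.

Continuity excludes $q=\infty$. If $2<q<\infty$, restriction to a line would make $e^{-|t|^q}$ a characteristic function. Its second derivative vanishes at zero, so the corresponding random variable would vanish almost surely, a contradiction. Hence $q\le2$, and positive definiteness of $e^{-\|y\|^q}$ gives an isometric embedding of $Y$ in $L^q$. ∎

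Corollary 1.3 is the case $Y=\mathbb R$.

### 4.3. Matrix norms and random marginals

We use a theorem of E. Meckes [12]. If $O$ is Haar distributed on $O(N)$, $N\ge2$, and $B$ is a real $N\times N$ matrix with $\|B\|_{\rm HS}^2=N$, then $\operatorname{tr}(OB)$ is within $C/N$ of a standard Gaussian in total variation. By scaling, every real $N\times N$ matrix $B$ satisfies
$$\big|\mathbb Ee^{-i\operatorname{tr}(OB)}-e^{-\|B\|_{\rm HS}^2/(2N)}\big|\le C/N.\tag{4.4}$$
For $N=1$ this inequality is trivial.

*Proof of Corollary 1.5.* Let $X$ be uniform on $K$. Let $O$ be Haar distributed, and let $G$ be an $N\times N$ matrix of independent standard Gaussians, both independent of $X$.

Conditionally on $X$, the matrix $N^{-1/2}GX$ is centered Gaussian, so its law $\nu$ is a Gaussian mixture. The entries of $O$ and of $N^{-1/2}G$ have the same covariances, and $OX$ has the same law as $X$. Thus $\nu$ and $\sigma_K$ have the same covariance.

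Apply (4.4) with $B=X\Xi^T$ and average over $X$. This gives $|\widehat{\sigma_K}(\Xi)-\widehat\nu(\Xi)|\le C/N$ for every $\Xi$, so $\Delta(\sigma_K)\le C/N$. Theorem 1.4 and (1.1) finish the proof. ∎

*Proof of Corollary 1.6.* Fix $0<\delta<1$, and let $\overline m(t)$ be the mean of $\widehat\mu(t\theta)$ over $\theta\in S^{n-1}$. Let $X$ have law $\mu$, and let $Z$ be an independent standard Gaussian vector. The law $\nu$ of $|X|Z/\sqrt n$ is an isotropic Gaussian mixture. By (4.4) for matrices of rank one,
$$|\overline m(|\xi|)-\widehat\nu(\xi)|\le C/n.$$

Since $\mu$ is isotropic, $\widehat\mu$ is $1$-Lipschitz. Apply Milman's concentration theorem for random subspaces [13, Chapter 2] to the finitely many functions
$$\theta\longmapsto\widehat\mu(t\theta),\qquad t\in\delta\mathbb Z\cap[0,2/\delta].$$
There is $\eta=\eta(\delta)>0$ such that, for $1\le k\le\eta n$, with probability at least $1-e^{-\eta n}$ each of them is within $\delta$ of its mean throughout $S^{n-1}\cap E$.

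On this event, $|\widehat\mu(\xi)-\overline m(|\xi|)|\le3\delta$ for all $\xi\in E$. For $|\xi|\le2/\delta$ this follows from the Lipschitz bound, and otherwise from (2.4). Therefore
$$\Delta(\mu_E)\le3\delta+C/n\le3\delta+C\eta.$$

The marginal $\mu_E$ is even and log-concave, so it is an average of uniform measures on symmetric convex bodies. By (1.1) and (2.1), $N_s(\mu_E)\le C_s$. Apply Theorem 1.4, with $\delta$ and then $\eta$ sufficiently small. ∎

## Appendix A. Lower bounds for the norms

We first place many copies of one averaging operator at widely separated scales. We then test the resulting maximal inequality on the stopped martingale of [7].

Let $\mu$ be an even, absolutely continuous probability measure on $\mathbb R^n$, and let $\Lambda:\mathbb R^n\to\mathbb R^m$ be a linear surjection. Equip $\mathbb T=(\mathbb R/2\pi\mathbb Z)^m$ with its Haar probability measure. Let $B$ be convolution on $\mathbb T$ with the image of $\mu$ under $\Lambda$, and let $\mathcal E$ be integration over $\mathbb T$.

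**Lemma A.1.** *On $\mathbb T^J$, define*
$$B_j=I^{\otimes(j-1)}\otimes B\otimes\mathcal E^{\otimes(J-j)},\qquad1\le j\le J.$$
*Then $\|\max_j|B_jF|\|_p\le N_p(\mu)\|F\|_p$ for every $F\in L^p(\mathbb T^J)$.*

*Proof.* For $L>1$, let $y\in\mathbb R^n$ act on $\mathbb T^J$ by translation by $(L\Lambda y,\dots,L^J\Lambda y)$. Let $B_{j,L}$ be the average of this action with respect to the dilate of $\mu$ by $L^{-j}$.

Calderón's transference principle [5] carries a maximal inequality for convolutions on $\mathbb R^n$ to any measure-preserving action of $\mathbb R^n$, with the same constant. Thus
$$\Big\|\max_j|B_{j,L}F|\Big\|_p\le N_p(\mu)\|F\|_p.$$
If $\mu$ has unbounded support, one first restricts it to a ball and then uses monotone convergence.

The multiplier of $B_{j,L}$ at $(k_1,\dots,k_J)\in(\mathbb Z^m)^J$ is
$$\widehat\mu\Big(\Lambda^T\sum_iL^{i-j}k_i\Big).$$
Let $L\to\infty$. If $k_i\ne0$ for some $i>j$, this tends to zero, by injectivity of $\Lambda^T$ and the Riemann–Lebesgue lemma. Otherwise it tends to $\widehat\mu(\Lambda^Tk_j)$. Hence the contractions $B_{j,L}$ converge to $B_j$ on trigonometric polynomials, and therefore strongly on $L^p$. The inequality passes to the limit. ∎

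**Lemma A.2.** *Let $g:\mathbb T\to[0,1]$ be measurable with mean $\delta\in(0,1)$. Put $\kappa=\delta^{-2}\langle Bg,g\rangle$ and $a=(1-\delta)^{-1/p}$. Then*
$$N_p(\mu)\ge\frac{a-(a-1)\kappa}{b},\qquad\text{where }0<b:=\frac{1-(1-\delta)a}{\delta}<\frac{a+1}{2p'}.$$

*Proof.* Strict convexity of $t^{-1/p}$ gives
$$p'b=\frac1\delta\int_{1-\delta}^1t^{-1/p}\,dt<\frac{a+1}2.$$

Let $\Omega=\mathbb T\times\mathbb T$ and $\widetilde B=B\otimes\mathcal E$. Choose $S\subset\Omega$ whose section over each $\theta\in\mathbb T$ has measure $g(\theta)$. Then
$$|S|=\delta,\qquad\langle\widetilde B\mathbf 1_S,\mathbf 1_S\rangle=\kappa\delta^2.$$
The positive function
$$\phi=b\mathbf 1_S+a\mathbf 1_{S^c}=a-\frac{a-1}\delta\mathbf 1_S$$
has mean one, and the average of $\widetilde B\phi$ over $S$ is $a-(a-1)\kappa$.

On $\Omega^k=\mathbb T^{2k}$, let $\tau$ be the first index $j$ with $\omega_j\in S$, and let $\tau=\infty$ if there is none. Set
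$$F=\prod_{j\le\min(\tau,k)}\phi(\omega_j).$$
Since $(1-\delta)a^p=1$, we have $\|F\|_p^p=1+k\delta b^p$.

On $\{\tau=j\}$ we have $B_{2j-1}F=a^{j-1}\widetilde B\phi(\omega_j)$. By Jensen's inequality,
$$\int_{\{\tau=j\}}(B_{2j-1}F)^p=\int_S(\widetilde B\phi)^p\ge\delta\big(a-(a-1)\kappa\big)^p.$$
Summing over $j\le k$ and using Lemma A.1, we obtain
$$k\delta\big(a-(a-1)\kappa\big)^p\le N_p(\mu)^p(1+k\delta b^p).$$
Let $k\to\infty$. ∎

*Proof of Proposition 1.7.* First take $\Lambda$ to be the identity and $g\equiv\delta$. Then $\kappa=1$, and Lemma A.2 gives $N_p(\mu)>2p'/(a+1)$. Letting $\delta\downarrow0$ proves $N_p(\mu)\ge p'$.

Now suppose that $\widehat\mu(\xi)<0$ for some $\xi$. Choose $m$ so large that
$$\kappa:=\big(1+\widehat\mu(\xi)/2\big)^m\le\tfrac12.$$
For $n\ge m$, apply Lemma A.2 to $\mu^{\otimes n}$ with
$$\Lambda(y_1,\dots,y_n)=(\langle\xi,y_i\rangle)_{i\le m},\qquad g(\theta)=\prod_{i=1}^m\frac{1+\cos\theta_i}2.$$
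Here $\delta=2^{-m}$ and $Bg=\prod_i\frac12(1+\widehat\mu(\xi)\cos\theta_i)$, so $\langle Bg,g\rangle=\kappa\delta^2$. It follows that
$$N_p(\mu^{\otimes n})\ge\frac{a+1}{2b}>p'.$$
The middle quantity does not depend on $n$, which proves the proposition. ∎
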